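\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sampling $b$-Matchings and $b$-Edge Covers\\ with Unbounded Degrees and Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

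\begin{document}
\maketitle

\begin{abstract}
We show that the Glauber dynamics for uniformly random $b$-matchings and $b$-edge covers has the optimal relaxation time $O(m)$, and mixing time $O(m\log^2 n)$, on \emph{every} simple graph with $n$ vertices and $m$ edges. The constants are absolute: they depend neither on the degrees nor on the thresholds, which may vary between vertices. Chen and Gu proved optimal mixing on bounded-degree graphs. On general graphs the best previous relaxation time for uniform $b$-matchings was $O(bm)$, due to Chen, Chen and Zhang.

The result holds, together with $O(1)$-spectral independence, for all Holant problems with log-concave signatures whose normalized edge weights are at most $1+\delta$, where $\delta>0$ is an absolute constant. The usual Bochner argument breaks down exactly at weight $1$. We get past this point by showing that the nonnegative terms which it discards control the missing part of the Dirichlet form. For arbitrary edge weights we prove a weaker, polynomial bound, again with no restriction on degrees or thresholds.
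\end{abstract}

\section{Introduction}

\subsection{\texorpdfstring{$b$}{b}-Matchings and \texorpdfstring{$b$}{b}-edge covers}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. Write $E_v$ for the set of edges at $v$, and $d_v=|E_v|$. Given thresholds $\bm b\in\mathbb N^V$, a set $S\subseteq E$ is a \emph{$\bm b$-matching} if $|S\cap E_v|\le b_v$ at every vertex, and a \emph{$\bm b$-edge cover} if $|S\cap E_v|\ge b_v$ at every vertex. In either model, the Gibbs distribution with weight $\lambda>0$ picks a feasible set $S$ with probability proportional to $\lambda^{|S|}$. Complementation turns $\bm b$-edge covers with weight $\lambda$ into $(d_v-b_v)_{v\in V}$-matchings with weight $1/\lambda$. The Glauber dynamics repeatedly resamples one uniformly random edge given all the others. We denote its relaxation time (inverse spectral gap) by $\trel$, and its worst-start total variation mixing time by $\tmix(\eps)$.

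Ordinary matchings can be sampled in polynomial time by the work of Jerrum and Sinclair \cite{JS89}. Huang, Lu and Zhang \cite{HLZ16} extended the canonical path method to $b$-matchings with $b\le7$ and $b$-edge covers with $b\le 2$. Chen and Gu \cite{CG24} treated all thresholds on bounded-degree graphs, where they proved mixing in $O_{\Delta,\lambda}(n\log n)$ steps. Their spectral independence bound for uniform $b$-matchings is $O(\min\{\Delta^b,2^\Delta\})$, and they asked whether the dependence on $\Delta$ can be removed.

There has been much progress on this question. Chen, Chen, Chen, Yin and Zhang \cite{CCCYZ25} proved $\trel=O(m/(1-\lambda))$ for all thresholds when $\lambda<1$. This bound diverges at the uniform distribution. Chen, Chen and Zhang \cite[Corollary~5]{CCZ26} then removed $\Delta$ for every $\lambda$, at the price of a dependence on $b=\max_v b_v$. Their spectral independence bound is
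\[
O\Big((1+\lambda)\big(1+\lambda+(b-1)\max\{1,\lambda^{2b}\}\big)\Big),
\]
and at $\lambda=1$ they obtain $\trel=O(bm)$. For edge covers, $b$ must be replaced by $\max_v(d_v-b_v)$, so the degree reappears even when the covering thresholds are constant. Miao and Yin \cite{MY26} gave a general criterion that converts covariance bounds into near-linear mixing, and deduced $O_\lambda(m\log^2n)$ mixing for matchings. When it is applied to $\bm b$-matchings with $\lambda\ge1$, the criterion inherits the dependence on $b$ from \cite{CCZ26}.

Our main result removes both $\Delta$ and $b$, in a range of weights that has the uniform distribution in its interior.

\begin{theorem}[$\bm b$-Matchings and $\bm b$-edge covers]\label{thm:matching}
There are absolute constants $\delta,C>0$ with the following property. For every simple graph, all thresholds $\bm b$ and every $0<\lambda\le1+\delta$, the Gibbs distribution on $\bm b$-matchings is $C$-spectrally independent, and
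\[
\trel\le Cm,\qquad \tmix(\eps)\le Cm\Big(\log^2\frac{n}{\min\{1,\lambda\}}+\log\frac1\eps\Big)\quad(0<\eps\le\tfrac12).
\]
The same bounds hold for $\bm b$-edge covers with weight $1/\lambda$. In particular, for uniform $\bm b$-matchings and uniform $\bm b$-edge covers we have $\trel=O(m)$ and $\tmix(1/4)=O(m\log^2n)$.
\end{theorem}

The bound on $\trel$ is tight on every instance with at least two configurations; see Section~\ref{sec:discussion}.

We prove Theorem~\ref{thm:matching} by the Bochner method for birth-and-death dynamics, which was developed in \cite{BCDP06,KKO13} and recently used in \cite{GJM26} to reprove results of \cite{CCCYZ25}. The Bochner identity expresses the squared norm of the generator, applied to a function, as a sum of three terms. They are a sum of squared second differences, a sum of squares indexed by vertices, and a diagonal term indexed by edges. Dropping the first two gives the spectral gap $1-\lambda$. At $\lambda=1$ the diagonal term vanishes on any insertion that saturates both endpoints. Our new step is to show that on these insertions the two dropped terms already dominate a constant fraction of the Dirichlet form. The argument is local and does not use coupling.

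\subsection{Holant problem with log-concave signatures}

A Holant instance consists of a graph, a weight $\lambda_e>0$ for each edge, and a signature $f_v:\mathbb N\to\mathbb R_{\ge0}$ for each vertex. Its Gibbs distribution is
\[
\mu(S)\propto\prod_{v\in V}f_v(|S\cap E_v|)\prod_{e\in S}\lambda_e,\qquad S\subseteq E.
\]
We use the same class of signatures as \cite{CG24}.

\begin{definition}[Log-concave instance]
An instance is \emph{log-concave} if its graph is simple and, for every $v$, the support of $f_v$ is an interval containing $0$ and $f_v(k)^2\ge f_v(k-1)f_v(k+1)$ for all $k\ge1$. Its \emph{normalized weight} is
\[
\Theta:=\max_{uv\in E}\ \lambda_{uv}\,\frac{f_u(1)}{f_u(0)}\,\frac{f_v(1)}{f_v(0)}.
\]
\end{definition}

For $\bm b$-matchings, $f_v(k)=\mathbf 1\{k\le b_v\}$ and $\Theta\le\lambda$.

\begin{theorem}[Holant problem, informal]
Every log-concave instance with $\Theta\le1+\delta$ is $O(1)$-spectrally independent. Its Glauber dynamics has relaxation time $O(m)$ and near-linear mixing time.
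\end{theorem}

The mixing time also depends, through a logarithm, on the smallest positive odds of inserting an edge. Theorem~\ref{thm:holant} gives the exact form.

\subsection{Arbitrary edge weights}

For fixed $\lambda>1$ the bound of \cite{CCZ26} is exponential in $b$, and we know of no earlier polynomial bound for the Glauber dynamics when the thresholds are unbounded. Our second result provides one.

\begin{theorem}[Arbitrary weights]\label{thm:poly}
For every log-concave instance,
\[
\trel\le 21(1+\Theta)(1+\Theta\Delta)^2m^4.
\]
In particular, for every fixed $\lambda>0$, the Glauber dynamics for $\bm b$-matchings and for $\bm b$-edge covers mixes in time polynomial in $n$, uniformly over all simple graphs and all thresholds.
\end{theorem}

The proof turns the recursive coupling of \cite{CG24} into a transport flow in the sense of \cite{CFJ25}. One would like to have $\trel=O_\lambda(m)$ for every $\lambda$, uniformly in $\bm b$. We do not prove this for $\lambda>1+\delta$.

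\section{Preliminaries}

Fix a log-concave instance. The support $\Omega$ of $\mu$ is closed under taking subsets, and statements about the Glauber dynamics assume $|\Omega|\ge2$. We write $S+e$ and $S-e$ for inserting and deleting an edge, $k_v=k_v(S)=|S\cap E_v|$, and $X_e=\mathbf 1\{e\in S\}$. An expectation without a subscript is over $S\sim\mu$, and the argument $S$ is usually suppressed. The notation $A\lesssim B$ means $A\le CB$ for an absolute constant $C$.

\begin{definition}[Insertion odds]
Let $\rho_v(k)=f_v(k+1)/f_v(k)$, with $0/0=0$. By log-concavity, $\rho_v$ is nonincreasing. For $S\in\Omega$ and $e=uv\in E$, put
\[
r_e(S):=\frac{\mu(S+e)}{\mu(S)}=\lambda_e\rho_u(k_u)\rho_v(k_v)\quad\text{if }e\notin S,\qquad r_e(S):=0\quad\text{if }e\in S.
\]
Thus $0\le r_e\le\Theta$. Let $\theta$ be the minimum of $1$ and all positive values $r_e(S)$.
\end{definition}

For $\phi:\Omega\to\mathbb R$, let $\nabla_e\phi(S)=\phi(S+e)-\phi(S)$ if $r_e(S)>0$, and $\nabla_e\phi(S)=0$ otherwise. Throughout, a term with a vanishing factor $r_e$ is read as zero. The change of variables $S\mapsto S+e$ gives, for any function $F$,
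\begin{equation}\label{eq:balance}
\E\sum_{e\in S}F(S-e,e)=\E\sum_{e\in E}r_e(S)F(S,e).
\end{equation}
We work with the Dirichlet form
\begin{equation}\label{eq:dirichlet}
\cE_\mu(\phi):=\E\sum_{e\in E}r_e(\nabla_e\phi)^2=\E\sum_{e\in S}\big(\phi(S)-\phi(S-e)\big)^2.
\end{equation}
The Dirichlet form of the Glauber dynamics is $\frac1m\E\sum_e\frac{r_e}{1+r_e}(\nabla_e\phi)^2$. Hence
\begin{equation}\label{eq:trel}
\Var_\mu(\phi)\le A\,\cE_\mu(\phi)\ \text{ for all }\phi\quad\Longrightarrow\quad\trel\le(1+\Theta)Am.
\end{equation}
Since $\theta^{|S|}\le\mu(S)/\mu(\emptyset)\le\Theta^{|S|}$ on $\Omega$, we also have
\begin{equation}\label{eq:mumin}
\mu_{\min}:=\min_{S\in\Omega}\mu(S)\ge\big(\theta/(1+\Theta)\big)^m.
\end{equation}

\begin{definition}[Spectral independence \cite{ALO20}]
A \emph{pinning} $\tau$ fixes the status of some edges and has positive probability. Let $\mu^\tau$ be the conditional law of the remaining edges. On those remaining edges that are not deterministic, define $J^\tau(e,e)=0$ and
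\[
J^\tau(e,f)=\mu^\tau(f\in S\mid e\in S)-\mu^\tau(f\in S\mid e\notin S)\qquad(e\ne f).
\]
The law $\mu$ is \emph{$\eta$-spectrally independent} if every eigenvalue of every $J^\tau$ is at most $\eta$.
\end{definition}

\begin{definition}[Downward shifting \cite{CG24}]
If $f_v(1)>0$, let $\cD_v\mu$ be the Gibbs distribution obtained by replacing $f_v(k)$ with $f_v(k+1)$. Equivalently, $\cD_v\mu(S)=\mu(S)\rho_v(k_v)/\E[\rho_v(k_v)]$.
\end{definition}

\begin{observation}\label{obs:closure}
Shifting and pinning preserve log-concave instances and do not increase $\Theta$ or $\Delta$. Indeed, pinning an edge deletes it from the graph and, if it is occupied, shifts both endpoints; and a shift replaces $\rho_v(0)$ by $\rho_v(1)\le\rho_v(0)$.
\end{observation}

The following criterion is needed only for the near-linear bound on $\tmix$.

\begin{theorem}[{\cite[Theorem~1.4]{MY26}}]\label{thm:MY}
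Let $\mu$ have downward closed support $\Omega\subseteq2^E$, with $|E|=m$ and $|\Omega|\ge2$. Let $a\ge1$ and $0<p_0\le1$, and let $C:[0,1)\to[1,\infty)$ be nonincreasing with $I:=\int_0^1\frac{C(t)-1}{1-t}\,dt<\infty$. Suppose that for every $T\in\Omega$:
\begin{enumerate}
\item[(i)] for every $t\in[0,1)$, the law $\nu(S)\propto(1-t)^{|S|}\mu(S)\mathbf 1\{T\subseteq S\}$ satisfies $\Cov_\nu(X)\preceq C(t)\diag(\E_\nu X)$, where $X=(X_e)_{e\notin T}$;
\item[(ii)] if $e\notin T$ and $T+e\in\Omega$, then $\mu(T+e)\le a\,\mu(T)$ and $\mu(e\in S\mid T\subseteq S)\ge p_0$.
\end{enumerate}
Then for $0<\eps\le1/2$ the Glauber dynamics satisfies
\[
\tmix(\eps)\lesssim a\,\mathrm e^{I}m\Big(\log\frac{am}{p_0}\,\log\log\frac{\mathrm e^2}{\mu_{\min}}+\log\frac1\eps\Big).
\]
\end{theorem}

\section{Fast sampling for Holant problems with log-concave signatures}

Here is the full statement of our main theorem.

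\begin{theorem}[Holant problem]\label{thm:holant}
There are absolute constants $\delta,C>0$ such that every log-concave instance with $\Theta\le1+\delta$ is $C$-spectrally independent and satisfies
\[
\trel\le Cm,\qquad\tmix(\eps)\le Cm\big(\log^2(n/\theta)+\log(1/\eps)\big)\quad(0<\eps\le\tfrac12).
\]
\end{theorem}

Section~\ref{sec:gap} derives a Poincar\'e inequality from two lemmas, which are proved in Sections~\ref{sec:local} and~\ref{sec:test}. Section~\ref{sec:marginal} contains the marginal bounds, and Section~\ref{sec:main} completes the proof.

\subsection{Spectral gap}\label{sec:gap}

\begin{proposition}[Poincar\'e inequality]\label{prop:poincare}
There is an absolute constant $\delta\in(0,1/8]$ such that every log-concave instance with $\Theta\le1+\delta$ satisfies
\[
\max\{\delta,1-\Theta\}\cdot\Var_\mu(\phi)\le\cE_\mu(\phi)\qquad\text{for all }\phi:\Omega\to\mathbb R.
\]
\end{proposition}

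The bound with $1-\Theta$ is known \cite{CCCYZ25}. The bound with $\delta$ is the new part.

We first record how one insertion affects another. Put
\[
\kappa_v(S):=1-\frac{\rho_v(k_v+1)}{\rho_v(k_v)}\in[0,1],
\]
again with $0/0=0$. Two distinct edges of a simple graph share at most one vertex. So if $e\ne f$ and $r_f(S)>0$, then
\begin{equation}\label{eq:interaction}
r_e(S+f)=\begin{cases}(1-\kappa_v(S))\,r_e(S),& e\cap f=\{v\},\\ r_e(S),& e\cap f=\emptyset.\end{cases}
\end{equation}
Let $r_{e,f}(S):=r_f(S)\,r_e(S+f)$. This is symmetric in $e$ and $f$, is at most $r_er_f$, and vanishes when $e=f$.

A \emph{field} is a family $c=(c_e)_{e\in E}$ of real functions on $\Omega$. Define
\[
\nabla^*c(S):=\sum_{e\in S}c_e(S-e)-\sum_{e\in E}r_e(S)c_e(S).
\]
By \eqref{eq:balance}, every function $\psi$ satisfies the integration by parts formula
\begin{equation}\label{eq:parts}
\E[\psi\,\nabla^*c]=\E\sum_er_ec_e\nabla_e\psi.
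\end{equation}
The next identity is standard; for gradient fields it is the Bochner identity of \cite{BCDP06,KKO13}. We include a proof because we also need it for fields that are not gradients. Double sums run over ordered pairs, including the diagonal.

\begin{lemma}\label{lem:bochner}
For every field $c$,
\[
\E(\nabla^*c)^2=\E\Big[\sum_er_ec_e^2+\sum_{e,f}(r_er_f-r_{e,f})c_ec_f+\sum_{e,f}r_{e,f}\,\nabla_fc_e\,\nabla_ec_f\Big].
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:parts} with $\psi=\nabla^*c$. When $r_e(S)>0$,
\[
\nabla_e\psi(S)=c_e(S)+\sum_{f\in S}\nabla_ec_f(S-f)+\sum_f\big(r_f(S)c_f(S)-r_f(S+e)c_f(S+e)\big).
\]
Multiply by $r_ec_e$, sum over $e$ and take expectations. The first term gives $\E\sum_er_ec_e^2$. By \eqref{eq:balance}, the second gives $\E\sum_{e,f}r_{e,f}\,c_e(S+f)\nabla_ec_f$. The third gives
\[
\E\sum_{e,f}(r_er_f-r_{e,f})c_ec_f-\E\sum_{e,f}r_{e,f}\,c_e(S)\nabla_ec_f.
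\]
The sum of these is the claimed expression.
\end{proof}

Fix $\phi$. Let $g_e:=\nabla_e\phi$ and $s_u:=\sum_{e\in E_u}r_eg_e$, and set
\[
\cE:=\cE_\mu(\phi),\qquad\cH:=\E\sum_{e,f}r_{e,f}(\nabla_fg_e)^2,\qquad\cF:=\E\sum_u\kappa_us_u^2.
\]
We have $\nabla_fg_e=\nabla_eg_f$ whenever $r_{e,f}>0$. Moreover, \eqref{eq:interaction} gives
\[
\sum_{e,f}(r_er_f-r_{e,f})g_eg_f=\sum_er_e^2g_e^2+\sum_u\kappa_u\Big(s_u^2-\sum_{e\in E_u}r_e^2g_e^2\Big).
\]
Since $1-\kappa_u-\kappa_v\ge-\kappa_u\kappa_v$, Lemma~\ref{lem:bochner} yields
\begin{equation}\label{eq:curvature}
\E(\nabla^*g)^2\ge\cH+\cF+\E\sum_{e=uv}(1-r_e\kappa_u\kappa_v)\,r_eg_e^2.
\end{equation}

\begin{definition}[Critical edge]
An edge $e=uv$ is \emph{critical} at $S$ if $r_e$, $\kappa_u$ and $\kappa_v$ are all at least $1/2$. Let $R_0(S)$ be the sum of $r_eg_e^2$ over the edges that are not critical at $S$, and let $\cE_0:=\E R_0$.
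\end{definition}

For uniform $\bm b$-matchings, the critical edges are those whose insertion is allowed and saturates both endpoints. Their coefficient in \eqref{eq:curvature} is zero. The key estimate recovers their contribution from the other terms.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0\ge1$ such that, if $\Theta\le3/2$, then
\[
\cE\le C_0(\cH+\cF+\cE_0).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
Take $\delta=1/(8C_0)$, so that $\Theta\le3/2$. The coefficient $1-r_e\kappa_u\kappa_v$ in \eqref{eq:curvature} is always at least $1-\Theta\ge-\delta$, and it is at least $1/4$ when $e$ is not critical. Therefore $\E(\nabla^*g)^2\ge(1-\Theta)\cE$, and also
\[
\E(\nabla^*g)^2\ge\tfrac14(\cH+\cF+\cE_0)-\delta\cE\ge\delta\cE
\]
by Proposition~\ref{prop:key}. By \eqref{eq:parts}, the operator $L=\nabla^*\nabla$ is self-adjoint on $L^2(\mu)$, with $\E[\phi L\phi]=\cE_\mu(\phi)$. Its kernel consists of the constants, because deletions connect every state to $\emptyset$. We have shown that $\E(L\phi)^2\ge\max\{\delta,1-\Theta\}\,\E[\phi L\phi]$ for all $\phi$. So every nonzero eigenvalue of $L$ is at least $\max\{\delta,1-\Theta\}$.
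\end{proof}

To see why Proposition~\ref{prop:key} should hold, consider uniform matchings and suppose that $\cH=\cF=0$. At an unmatched vertex $u$, the values $g_{uv}$ on insertable edges then sum to zero. Inserting an edge $vw$ away from $u$ removes $uv$ and $uw$ from this sum and leaves the other terms unchanged. Hence $g_{uv}+g_{uw}=0$. If $uw$ is not an edge, this says that $g_{uv}=0$. If it is, the three such relations around the triangle $uvw$ give the same conclusion. We now make this quantitative, with weights that prevent any loss in the degrees.

Until the end of Section~\ref{sec:test}, assume $\Theta\le3/2$. Set $r_{uv}=g_{uv}=0$ when $uv$ is not an edge, including when $u=v$. Define the following functions of $S$:
\[
N_v:=\sum_wr_{vw},\qquad M_{uv}:=1+N_u+N_v,\qquad x_{uv}:=\kappa_u\kappa_vr_{uv}g_{uv},
\]
\[
t(u,v,w):=\frac{r_{uv}r_{vw}}{M_{uv}},\qquad Q:=\sum_{(u,v,w)}t(u,v,w)\,(x_{uv}+x_{uw})^2.
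\]
Here and below, $(u,v,w)$ ranges over ordered triples of distinct vertices.

\begin{lemma}\label{lem:local}
At every $S\in\Omega$, we have $\sum_er_eg_e^2\lesssim Q+\sum_u\kappa_us_u^2+R_0$.
\end{lemma}

\begin{lemma}\label{lem:test}
We have $\E Q\lesssim\cH+\sqrt{\cF(\cE+\cH)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The two lemmas give $\cE\le C(\cH+\cF+\cE_0)+C\sqrt{\cF(\cE+\cH)}$ for an absolute constant $C$. The last term is at most $\frac12(\cE+\cH)+\frac12C^2\cF$. Move $\cE/2$ to the left-hand side.
\end{proof}

\subsection{A pointwise inequality}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Fix $S$. A critical edge has $r_eg_e^2\le32x_e^2$, so it suffices to bound the sum of $x_e^2$ over critical edges.

For fixed $u$ and $w$ we have $\sum_vt(u,v,w)\le\frac32\sum_vr_{uv}/(1+N_u)\le\frac32$. Also $x_{uv}^2\le2(x_{uv}+x_{uw})^2+2x_{uw}^2$. Thus every set $B$ of unordered vertex pairs satisfies
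\begin{equation}\label{eq:transfer}
\sum_{(u,v,w):\,uw\in B}t(u,v,w)\,x_{uv}^2\le2Q+6\sum_{e\in B}x_e^2.
\end{equation}
Let $B_0$ consist of all pairs that are not critical edges, including all non-edges. Then $\sum_{e\in B_0}x_e^2\le\frac32R_0$. Call a critical edge $uv$ \emph{balanced} if $\frac18\le N_u/N_v\le8$, and \emph{unbalanced} otherwise.

\paragraph{Unbalanced edges.}
Let $uv$ be critical with $N_v>8N_u$. Since $N_u\ge1/2$, we have $N_v>4$ and $M_{uv}\le2N_v$. There are at most $2N_u$ critical edges at $u$, so
\[
\sum_{w\ne u:\,uw\in B_0}r_{vw}\ge N_v-r_{uv}-\tfrac32\cdot2N_u\ge N_v-4N_u\ge N_v/2.
\]
Hence $\sum_{w:\,uw\in B_0}t(u,v,w)\ge1/8$. By \eqref{eq:transfer} with $B=B_0$, the sum of $x_e^2$ over unbalanced edges is at most $8(2Q+9R_0)$. Let $B_1$ be the union of $B_0$ and the set of unbalanced edges. Then
\begin{equation}\label{eq:B1}
\sum_{e\in B_1}x_e^2\lesssim Q+R_0.
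\end{equation}

\paragraph{Nearly isolated balanced edges.}
Let $uv$ be balanced with $\max\{N_u,N_v\}-r_{uv}<1/2$. No other edge at $u$ is critical. From $r_{uv}g_{uv}=s_u-\sum_{w\ne v}r_{uw}g_{uw}$ and the Cauchy--Schwarz inequality,
\[
x_{uv}^2\le2\kappa_us_u^2+\sum_{w\ne v}r_{uw}g_{uw}^2.
\]
Edges of this kind are pairwise disjoint, so together they contribute at most $2\sum_u\kappa_us_u^2+2R_0$.

\paragraph{Other balanced edges.}
Name the endpoints of such an edge so that $N_u\le N_v$. Then $N_v-r_{uv}\ge1/2$, and $M_{uv}\le4+2(N_v-r_{uv})\le10(N_v-r_{uv})$. It follows that $\sum_wt(u,v,w)\ge1/20$. It is therefore enough to prove
\[
\sum_{(u,v,w):\,uv\text{ balanced}}t(u,v,w)\,x_{uv}^2\lesssim Q+R_0.
\]
We divide the triples into three classes.
\begin{itemize}
\item Case 1: $uw\in B_1$. Apply \eqref{eq:transfer} and \eqref{eq:B1}.
\item Case 2: $uw\notin B_1$ and $vw\in B_1$. Then $uw$ is critical, so $r_{vw}\le3/2\le3r_{uw}$ and $t(u,v,w)\le3t(v,u,w)$. Apply \eqref{eq:transfer} and \eqref{eq:B1} to the triples $(v,u,w)$.
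\item Case 3: $uv$, $uw$ and $vw$ are all balanced. Their values of $r$ lie in $[1/2,3/2]$, and their values of $M$ are within a factor $8$ of each other. So the values of $t$ on the six orderings of $u,v,w$ are within a factor $72$ of each other. Now
\[
2x_{uv}=(x_{uv}+x_{uw})+(x_{vu}+x_{vw})-(x_{wu}+x_{wv}).
\]
Thus $t(u,v,w)x_{uv}^2$ is at most a constant times the sum of the terms of $Q$ indexed by $(u,v,w)$, $(v,u,w)$ and $(w,u,v)$. Each term of $Q$ is used at most three times.
\end{itemize}
This accounts for all critical edges.
\end{proof}

\subsection{A test field around each vertex}\label{sec:test}

The terms of $Q$ with first vertex $u$ measure how $s_u$ changes under nearby insertions. There may be many such insertions, so bounding each change separately would lose a factor of the degree. We treat them all at once by integrating $s_u$ by parts against a suitable field.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
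Fix a vertex $u$. In this proof, $e$ and $f$ range over $E\setminus E_u$ only. For $v\ne u$ and $e=vw$, define
\[
\beta_v:=\frac{r_{uv}}{M_{uv}},\qquad y_v:=\kappa_vr_{uv}g_{uv},\qquad\omega_e:=\beta_v+\beta_w,\qquad y_e:=y_v+y_w.
\]
Put $Q_u:=\sum_er_e\omega_ey_e^2$. Grouping the terms of $Q$ by their first vertex gives
\begin{equation}\label{eq:Qu}
Q=\sum_u\kappa_u^2Q_u\le\sum_u\kappa_uQ_u.
\end{equation}
Our field is $c_e:=\omega_ey_e$, extended by zero to the edges in $E_u$. When $r_f(S)>0$, we also write
\[
a_{v,f}:=r_{uv}(S+f)\,\nabla_fg_{uv},\qquad h_f:=\sum_vr_{uv}(S+f)(\nabla_fg_{uv})^2.
\]
Finally, let $H_u:=\sum_fr_fh_f$ and $R_u:=\sum_vr_{uv}g_{uv}^2$. Since an edge has two endpoints,
\begin{equation}\label{eq:sums}
\sum_u\E H_u\le2\cH,\qquad\sum_u\E R_u=2\cE.
\end{equation}

\paragraph{The weights.}
We have $\beta_v\le\frac{3}{2(1+N_u)}$, $\beta_vN_v\le r_{uv}$ and $\sum_v\beta_v\le1$. Consequently, for every $e$ and every $v\ne u$,
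\begin{equation}\label{eq:weights}
\omega_e\le\frac3{1+N_u},\qquad\sum_{f\ni v}r_f\omega_f\le\beta_vN_v+\frac32\sum_w\beta_w\le3,\qquad\sum_fr_f\omega_f\le\sum_w\beta_wN_w\le N_u.
\end{equation}
We also need to know that the weights are stable under an insertion.

\begin{claim}\label{clm:stable}
If $r_f(S)>0$ and $v\ne u$, then $\beta_v(S+f)\le7\beta_v(S)$. If moreover $v\notin f$, then $|\nabla_f\beta_v|\le42\beta_v/(1+N_u)$.
\end{claim}

To prove the claim, mark values at $S+f$ by a superscript $+$. At a vertex $w\notin f$, at most two edges meet $f$, so $N_w-3\le N_w^+\le N_w$ by \eqref{eq:interaction}. This applies to $w=u$.

If $v\notin f$, then $r_{uv}^+=r_{uv}$ and $0\le M_{uv}-M_{uv}^+\le6$. Since $M_{uv}^+\ge1$, we get $M_{uv}\le7M_{uv}^+$. Both assertions follow from $\beta_v^+=\beta_vM_{uv}/M_{uv}^+$.

If $v\in f$, put $q=1-\kappa_v$. Then $r_{uv}^+=qr_{uv}$ and $N_v^+=q(N_v-r_f)$. Hence
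\[
M_{uv}^+\ge q\,(1+N_u^++N_v-r_f)\ge q\max\{1,M_{uv}-6\}\ge qM_{uv}/7.
\]
This gives $\beta_v^+\le7\beta_v$ when $q>0$, and $\beta_v^+=0$ when $q=0$. The claim is proved.

\paragraph{Integration by parts.}
When $r_e>0$, \eqref{eq:interaction} gives
\[
\nabla_es_u=\sum_v\big(r_{uv}(S+e)-r_{uv}\big)g_{uv}+\sum_va_{v,e}=-y_e+\sum_va_{v,e}.
\]
By Cauchy--Schwarz, $(\sum_va_{v,e})^2\le N_uh_e$. By \eqref{eq:weights}, $\omega_eN_u\le3$. Therefore
\[
-\sum_er_ec_e\nabla_es_u=Q_u-\sum_er_e\omega_ey_e\sum_va_{v,e}\ge\tfrac12Q_u-\tfrac32H_u.
\]
Inserting an edge outside $E_u$ does not change $\kappa_u$. Applying \eqref{eq:parts} with $\psi=\kappa_us_u$, and then Cauchy--Schwarz and $\kappa_u^2\le\kappa_u$, we obtain
\begin{equation}\label{eq:tested}
\E[\kappa_uQ_u]\le3\,\E H_u+2\sqrt{\E[\kappa_us_u^2]\cdot\E(\nabla^*c)^2}.
\end{equation}

\paragraph{The norm of $\nabla^*c$.}
We show that
\begin{equation}\label{eq:divergence}
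\E(\nabla^*c)^2\lesssim\E[R_u+H_u]
\end{equation}
by bounding each of the three sums in Lemma~\ref{lem:bochner} pointwise. Every term involving an edge of $E_u$ vanishes, because $c$ is identically zero on such edges. For $e=vw$, let $z_e:=r_{uv}|g_{uv}|+r_{uw}|g_{uw}|$, so that $|y_e|\le z_e$. By \eqref{eq:weights},
\[
W:=\sum_er_e\omega_ez_e^2\le6\sum_vr_{uv}^2g_{uv}^2\le9R_u.
\]
The first sum is $\sum_er_e\omega_e^2y_e^2\le3W$.

In the second sum, $r_er_f-r_{e,f}$ lies in $[0,r_er_f]$ and vanishes when $e\cap f=\emptyset$. Using $z_ez_f\le(z_e^2+z_f^2)/2$ and \eqref{eq:weights}, this sum is at most
\[
\sum_er_e\omega_ez_e^2\sum_{f:\,f\cap e\ne\emptyset}r_f\omega_f\le6W.
\]

For the third sum, suppose that $r_{e,f}>0$, and write
\[
\nabla_fc_e=\omega_e(S+f)\,\nabla_fy_e+y_e\,\nabla_f\omega_e.
\]
If $v\notin f$, inserting $f$ changes neither $\kappa_v$ nor $r_{uv}$, so $|\nabla_fy_v|\le|a_{v,f}|$. If $v\in f$, then $|y_v(S+f)|\le|a_{v,f}|+r_{uv}|g_{uv}|$, so $|\nabla_fy_v|\le|a_{v,f}|+2r_{uv}|g_{uv}|$. Together with Claim~\ref{clm:stable}, this gives
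\[
|\nabla_fc_e|\lesssim\omega_e\,(A_{e,f}+\chi_{e,f}z_e),
\]
where $A_{e,f}:=\sum_{v\in e}|a_{v,f}|$, and $\chi_{e,f}$ equals $1$ if $e\cap f\ne\emptyset$ and $1/(1+N_u)$ otherwise. Multiply this by the same bound with $e$ and $f$ exchanged. By $r_{e,f}\le r_er_f$, the AM--GM inequality and symmetry,
\[
\sum_{e,f}r_{e,f}|\nabla_fc_e||\nabla_ec_f|\lesssim\sum_{e,f}r_e\omega_e\,r_f\omega_f\,\big(A_{e,f}^2+\chi_{e,f}^2z_e^2\big).
\]
Now \eqref{eq:weights} gives $\omega_f\le3$, as well as
\[
\sum_er_e\omega_eA_{e,f}^2\le6\sum_va_{v,f}^2\le9h_f,\qquad\sum_fr_f\omega_f\chi_{e,f}^2\le6+\frac{N_u}{(1+N_u)^2}\le7.
\]
So the third sum is at most a constant times $27H_u+7W$. This proves \eqref{eq:divergence}.

\paragraph{Summing over $u$.}
Substitute \eqref{eq:divergence} into \eqref{eq:tested}, sum over $u$, and apply Cauchy--Schwarz once more. By \eqref{eq:Qu} and \eqref{eq:sums}, the result is $\E Q\lesssim\cH+\sqrt{\cF(\cE+\cH)}$.
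\end{proof}

\subsection{Marginal bounds}\label{sec:marginal}

The bounds in this subsection hold for every value of $\Theta$. Let $K:=1+\Theta\Delta$.

\begin{lemma}\label{lem:shift}
If $f_v(1)>0$, then $\E[\rho_v(k_v)]\ge\rho_v(0)/K$. Consequently $\cD_v\mu(S)\le K\mu(S)$ for all $S$.
\end{lemma}

\begin{proof}
Let $q=\E[\rho_v(k_v)]/\rho_v(0)$. Clearly $\mu(k_v=0)\le q$. Each $e\in E_v$ has $r_e\le\Theta\rho_v(k_v)/\rho_v(0)$, so \eqref{eq:balance} gives
\[
\mu(k_v\ge1)\le\E k_v=\E\sum_{e\in E_v}r_e\le\Theta\Delta q.
\]
Adding the two bounds gives $1\le Kq$. The second assertion follows because $\rho_v(k_v)\le\rho_v(0)$.
\end{proof}

\begin{proposition}[Marginal bounds]\label{prop:marginal}
For every pinning $\tau$ and every unpinned edge $e$ that can be occupied,
\[
\mu^\tau(e\notin S)\ge\frac1{1+\Theta},\qquad\mu^\tau(e\in S)\ge\frac{\theta}{(1+\Theta)K^2}.
\]
\end{proposition}

\begin{proof}
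Pinning does not decrease $\theta$, so by Observation~\ref{obs:closure} we may assume that nothing is pinned. The first bound follows from $r_e\le\Theta$. For the second, let $e=uv$ and $p=\mu(e\in S)$, and let $\nu$ be the law of $S$ given $e\notin S$. Two applications of Lemma~\ref{lem:shift} give
\[
\frac p{1-p}=\lambda_e\,\E_\nu[\rho_v(k_v)]\,\E_{\cD_v\nu}[\rho_u(k_u)]\ge\frac{r_e(\emptyset)}{K^2}\ge\frac\theta{K^2}.
\]
Multiply by $1-p\ge1/(1+\Theta)$.
\end{proof}

\subsection{Proofs of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:holant}]
Take $\delta$ from Proposition~\ref{prop:poincare}. By \eqref{eq:trel}, $\trel\le3m/\delta$.

For $\phi=\sum_e\alpha_eX_e$, \eqref{eq:dirichlet} gives $\cE_\mu(\phi)=\sum_e\alpha_e^2\,\E X_e$. Hence every log-concave instance with $\Theta\le1+\delta$ satisfies
\begin{equation}\label{eq:cov}
\Cov(X)\preceq\frac{\diag(\E X)}{\max\{\delta,1-\Theta\}}.
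\end{equation}
By Observation~\ref{obs:closure}, this also holds under every pinning $\tau$. Proposition~\ref{prop:marginal} gives $\E X_e\le3\Var(X_e)$ under $\mu^\tau$. Since $\mathrm{Id}+J^\tau=\diag(\Var X_e)^{-1}\Cov(X)$ under $\mu^\tau$, all eigenvalues of $J^\tau$ are at most $3/\delta$.

It remains to check the hypotheses of Theorem~\ref{thm:MY}. The law $\nu$ in (i) comes from a log-concave instance with normalized weight at most $(1-t)\Theta$. By \eqref{eq:cov}, condition (i) holds with
\[
C(t)=1/\max\{\delta,\,1-\tfrac32(1-t)\}.
\]
This function is nonincreasing and takes values in $[1,1/\delta]$. For $t\ge2/3$ it satisfies $C(t)-1\le3(1-t)$. Thus $I\le1+(\log3)/\delta$. By Proposition~\ref{prop:marginal}, condition (ii) holds with $a=3/2$ and $p_0=\theta/(3K^2)$, where $K\le2n$. By \eqref{eq:mumin}, both $\log(am/p_0)$ and $\log\log(\mathrm e^2/\mu_{\min})$ are $O(\log(n/\theta))$. The mixing bound follows.
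\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
For $\bm b$-matchings, every positive value of $r_e$ equals $\lambda$. So Theorem~\ref{thm:holant} applies with $\Theta=\lambda$ and $\theta=\min\{1,\lambda\}$. The statement for edge covers follows by complementation, which preserves both the Glauber dynamics and the influence matrices.
\end{proof}

\subsection{Further discussions}\label{sec:discussion}

We comment on which parts of Theorem~\ref{thm:holant} can be improved.

\begin{itemize}
\item The relaxation time cannot. If $X_e$ is not constant, its Glauber Dirichlet form is at most $\Var(X_e)/m$. Thus $\trel\ge m$ on every nontrivial instance.

\item The graph must be simple. Replace each edge of a $4$-cycle by $k$ parallel copies, and consider uniform matchings. A nonempty matching uses only horizontal edges or only vertical edges. Let $\phi$ be $1$ in the first case, $-1$ in the second, and $0$ on the empty matching. Then $\Var(\phi)\ge1/2$, while $\cE_\mu(\phi)=4k/(1+4k+2k^2)\le2/k$. Hence $\trel\ge km/4$. The same computation on the simple $4$-cycle with weight $\lambda=k$ shows that for large weights the constant must depend on $\lambda$.

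\item Two questions remain open. The first is whether $\trel=O_\Theta(m)$ for every $\Theta$, with no dependence on the signatures. The constant $\delta$ from our proof is small, and we do not expect a transition at $1+\delta$. The second is whether $m\log^2n$ can be replaced by $m\log n$, which is the mixing time on a disjoint union of edges.
\end{itemize}

\section{Polynomial mixing for arbitrary edge weights}

We now prove Theorem~\ref{thm:poly}. Following the transport flow method of \cite{CFJ25}, we decompose the variance one edge at a time, and bound each increment by joining coupled samples with a path of single-edge moves. The coupling is that of Chen and Gu \cite[Algorithm~1]{CG24}, which builds on \cite{CZ23}. Our observation is that its intermediate configurations have density at most $K=1+\Theta\Delta$ with respect to $\mu$.

\subsection{The effect of a shift}

\begin{proposition}\label{prop:transport}
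For every log-concave instance, every vertex $v$ with $f_v(1)>0$, and every $\phi:\Omega\to\mathbb R$,
\[
\big(\E_\mu\phi-\E_{\cD_v\mu}\phi\big)^2\le3Km^2\,\cE_\mu(\phi).
\]
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Put $\Gamma(S)=\sum_{e\in S}(\phi(S)-\phi(S-e))^2$, so that $\E_\mu\Gamma=\cE_\mu(\phi)$.

\paragraph{Coupling.}
We reveal $\sigma\sim\mu$ and $\sigma'\sim\cD_v\mu$ together, one edge per step. Given the history, the laws of their unrevealed parts are always $\nu$ and $\cD_w\nu$, in some order, for a log-concave instance $\nu$ and an \emph{active} vertex $w$. Initially $w=v$, and $\sigma'$ has the shifted law.

If no unrevealed edge meets $w$, the two laws agree. We then complete the samples identically and stop. Otherwise, $\cD_w\nu$ reweights $\nu$ by a nonincreasing function of $k_w$, so it does not increase the mean of $k_w$. Thus some unrevealed edge $e=ww'$ is at least as likely under $\nu$ as under $\cD_w\nu$. Reveal it in both samples, using the monotone coupling of the two marginals.

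Let $\nu_0$ be $\nu$ conditioned on $e$ being absent. If both samples omit $e$, the new laws are $\nu_0$ and $\cD_w\nu_0$. If both contain $e$, they are $\cD_{w'}\cD_w\nu_0$ and $\cD_w\cD_{w'}\cD_w\nu_0$. In these two cases the active vertex and the order are unchanged. If the samples disagree, the one with law $\nu$ contains $e$, and the new laws are $\cD_{w'}\cD_w\nu_0$ and $\cD_w\nu_0$. So $w'$ becomes active and the order is reversed.

It follows that the disagreeing edges $e_1,\dots,e_\ell$, listed as they are revealed, lie alternately in $\sigma\setminus\sigma'$ and in $\sigma'\setminus\sigma$, starting with $e_1\in\sigma$.

\paragraph{Intermediate configurations.}
Let $Z_t$ agree with $\sigma$ on the first $t$ revealed edges, and with $\sigma'$ elsewhere. Let $\mathcal A_t$ be the event that the procedure makes at least $t$ steps, of which an even number among the first $t$ are disagreements. This event is determined by the first $t$ steps. Given such a history, $\sigma'$ has the shifted law. By Lemma~\ref{lem:shift} and Observation~\ref{obs:closure}, the conditional law of $Z_t$ is then at most $K$ times the conditional law of $\sigma$. In particular $Z_t\in\Omega$ on $\mathcal A_t$, and
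\begin{equation}\label{eq:hybrid}
\E\big[\mathbf 1_{\mathcal A_t}\Gamma(Z_t)\big]\le K\,\E\Gamma(\sigma)=K\,\cE_\mu(\phi)\qquad(0\le t\le m).
\end{equation}

\paragraph{The path.}
For $0\le2j\le\ell$, let $Y_j=\sigma'+e_1-e_2+\dots+e_{2j-1}-e_{2j}$. These configurations equal $Z_t$ at distinct times $t$ at which $\mathcal A_t$ holds. We move from $Y_j$ to $Y_{j+1}$ through
\[
Y_j-e_{2j+2}=Y_{j+1}-e_{2j+1}.
\]
If $\ell$ is even, the last $Y_j$ is $\sigma$. If $\ell$ is odd, it is $\sigma-e_\ell$, and we finish by inserting $e_\ell$. This gives a path of $\ell\le m$ steps from $\sigma'$ to $\sigma$. Up to direction, each step deletes an edge from some $Y_j$ or from $\sigma$, and different steps use different edges. By Cauchy--Schwarz,
\[
\big(\phi(\sigma)-\phi(\sigma')\big)^2\le m\Big(\Gamma(\sigma)+\sum_{t=0}^m\mathbf 1_{\mathcal A_t}\Gamma(Z_t)\Big).
\]
By \eqref{eq:hybrid}, the right-hand side has expectation at most $m(1+(m+1)K)\cE_\mu(\phi)\le3Km^2\cE_\mu(\phi)$. Jensen's inequality completes the proof.
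\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

\begin{proof}
Let $e=uv$ have marginal $p\in(0,1)$, and let $\nu$ be the law of $S$ given $e\notin S$. Given $e\in S$, the set $S-e$ has law $\nu':=\cD_u\cD_v\nu$. Hence
\[
\Var\big(\E[\phi\mid X_e]\big)=p(1-p)\Big(\E_{\nu'}\nabla_e\phi+(\E_{\nu'}\phi-\E_{\cD_v\nu}\phi)+(\E_{\cD_v\nu}\phi-\E_\nu\phi)\Big)^2.
\]
The deletion form in \eqref{eq:dirichlet} shows that $p\,\E_{\nu'}(\nabla_e\phi)^2$ and $(1-p)\cE_\nu(\phi)$ are each at most $\cE_\mu(\phi)$. With Lemma~\ref{lem:shift}, it also shows that $\cE_{\cD_v\nu}(\phi)\le K\cE_\nu(\phi)$. Applying Proposition~\ref{prop:transport} to the last two differences gives
\begin{equation}\label{eq:oneedge}
\Var\big(\E[\phi\mid X_e]\big)\le3\big(1+3K(K+1)m^2\big)\cE_\mu(\phi)\le21K^2m^2\,\cE_\mu(\phi).
\end{equation}
This bound is trivial if $X_e$ is deterministic.

Now reveal the $m$ edges in a fixed order. The variance of $\phi$ is the sum of the expected conditional variances of the $m$ martingale increments. By Observation~\ref{obs:closure}, \eqref{eq:oneedge} applies in each pinned instance. At each step, the Dirichlet forms of the pinned instances average to at most $\cE_\mu(\phi)$, since they count only deletions of unpinned edges. Therefore
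\[
\Var_\mu(\phi)\le21K^2m^3\,\cE_\mu(\phi),
\]
and \eqref{eq:trel} gives the stated relaxation time. The Glauber dynamics has nonnegative spectrum, so $\tmix(\eps)\le\lceil\trel\log(1/(\eps\mu_{\min}))\rceil$; see \cite[Chapter~12]{LP17}. The mixing statement now follows from \eqref{eq:mumin}.
\end{proof}

\begin{thebibliography}{CCCYZ25}

\bibitem[ALO20]{ALO20}
Nima Anari, Kuikui Liu, and Shayan Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the hardcore model.
In \emph{FOCS}, pages 1319--1330, 2020.

\bibitem[BCDP06]{BCDP06}
Anne-Severine Boudou, Pietro Caputo, Paolo Dai Pra, and Gustavo Posta.
Spectral gap estimates for interacting particle systems via a Bochner-type identity.
\emph{Journal of Functional Analysis}, 232(1):222--258, 2006.

\bibitem[CCCYZ25]{CCCYZ25}
Xiaoyu Chen, Zejia Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing on random regular graphs beyond uniqueness.
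arXiv:2504.03406, 2025.

\bibitem[CCZ26]{CCZ26}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
Degree-free spectral independence for log-concave Holant measures.
arXiv:2609.18835, 2026.

\bibitem[CFJ+25]{CFJ25}
Xiaoyu Chen, Weiming Feng, Zhe Ju, Tianshun Miao, Yitong Yin, and Xinyuan Zhang.
Faster mixing of the Jerrum--Sinclair chain.
arXiv:2504.02740, 2025.

\bibitem[CG24]{CG24}
Zongchen Chen and Yuzhou Gu.
Fast sampling of $b$-matchings and $b$-edge covers.
In \emph{SODA}, 2024. arXiv:2304.14289.

\bibitem[CZ23]{CZ23}
Xiaoyu Chen and Xinyuan Zhang.
A near-linear time sampler for the Ising model with external field.
In \emph{SODA}, pages 4478--4503, 2023.

\bibitem[GJM+26]{GJM26}
Andreas G\"obel, Matthew Jenssen, Marcus Michelen, Marcus Pappik, Will Perkins, and Leon Schiller.
A simple proof of rapid mixing on random regular graphs beyond uniqueness.
arXiv:2606.27545, 2026.

\bibitem[HLZ16]{HLZ16}
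Lingxiao Huang, Pinyan Lu, and Chihao Zhang.
Canonical paths for MCMC: From art to science.
In \emph{SODA}, pages 514--527, 2016.

\bibitem[JS89]{JS89}
Mark Jerrum and Alistair Sinclair.
Approximating the permanent.
\emph{SIAM Journal on Computing}, 18(6):1149--1178, 1989.

\bibitem[KKO13]{KKO13}
Yuri Kondratiev, Tobias Kuna, and Nataliya Ohlerich.
Spectral gap for Glauber type dynamics for a special class of potentials.
\emph{Electronic Journal of Probability}, 18, 2013.

\bibitem[LP17]{LP17}
David A. Levin and Yuval Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[MY26]{MY26}
Tianshun Miao and Yitong Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\end{thebibliography}
\end{document}
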